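\documentclass[12pt,letterpaper,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem*{theoremC}{Theorem C}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\sP}{{\sf P}}
\newcommand{\sA}{{\sf A}}
\newcommand{\lam}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\out}{\operatorname{Out}(F_n)}
\newcommand{\len}{\operatorname{len}}
\newcommand{\lev}{\operatorname{lev}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\from}{\colon\thinspace}

\begin{document}

\title[Sharp bounds for small dilatation mapping tori]
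{Sharp bounds for mapping tori of small dilatation train-track maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Algom-Kfir and Rafi proved that if an irreducible train-track map on a graph of
rank $n$ has dilatation at most $\sqrt[n]{\sP}$, then its mapping torus group
has a presentation whose size is bounded in terms of $\sP$ alone. We determine
the best such bound up to a constant factor. It is linear in $\sP$, and it drops
to $\sqrt{\sP}$ when the automorphism is irreducible or atoroidal. We also show
that, up to homotopy, these mapping tori are obtained by filling finitely many
patterns with $O(\sP)$ edges, and that this order is optimal.
\end{abstract}

\maketitle

\section{Introduction}

A homotopy equivalence $f\from G\to G$ of a finite graph of rank $n$ determines
an element $\phi\in\out$. Its mapping torus $M_f$ is an aspherical $2$--complex
with fundamental group $\Gamma_\phi=F_n\rtimes_\phi\mathbb Z$. The obvious
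presentation of this group has $n+1$ generators and $n$ relations. We ask how
far it can be shortened when $\phi$ has small dilatation.

For surfaces, Farb, Leininger and Margalit \cite{FLM} (see also Agol
\cite{Agol}) proved that the pseudo-Anosov maps with $\lam^{|\chi|}\le\sP$ all
arise by Dehn filling finitely many $3$--manifolds. Agol, Leininger and Margalit
\cite{ALM}, using the volume estimate of Kojima and McShane \cite{KM}, showed
that the mapping tori of these maps have first Betti number $O(\log\sP)$, and
that this is sharp.

For free groups the subject was begun by Algom-Kfir and Rafi \cite{AKR}.
Following them, call $\phi$ an \emph{itt automorphism} if it is represented by
an irreducible train-track map (our conventions are in \S\ref{Sec:back}), and
call it \emph{$\sP$--small} if its dilatation satisfies $\lam^n\le\sP$. They
proved that the $\sP$--small mapping tori are obtained by surgery on finitely
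many $2$--complexes, and that their groups have presentations of size bounded in
terms of $\sP$. The bound recorded in their preprint is quadratic in $\sP$. It
rests on an inequality of Ham and Song \cite{HS} whose exponent is the number
$E\le 3n-3$ of edges, so what the argument gives is quadratic in
$\lam^E\le\sP^3$. That inequality, or Hillen's form of it for folds \cite{Hil},
also shows that fewer than $\lam^E$ edges are mapped over more than one edge.
Eliminating the other edges gives presentations of size $O(\sP^3)$. We know of
no better upper bound in the literature, and of no examples showing that
polynomial growth is necessary.

We find the correct order of growth. The first result concerns finiteness. A
\emph{pattern} is a self-map of a graph that fixes the vertices. A
\emph{filling} of it is obtained from its mapping torus by changing the powers
of the vertical loops in the attaching maps (Definition~\ref{Def:fill}).

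\begin{theoremA}
There is an absolute constant $\sA$ with the following property. For each
$\sP>1$ there is a finite list of patterns, each with at most $\sA\sP$ edges,
such that the mapping torus of every $\sP$--small irreducible train-track map is
homotopy equivalent to a filling of a pattern on the list.
\end{theoremA}

Filling is more flexible than the surgery of \cite{AKR}, and it recovers only
the homotopy type. In exchange, the patterns have optimal size. Our main result
concerns presentations.

\begin{theoremB}
There is an absolute constant $\sA$ such that, if $\phi\in\out$ is a
$\sP$--small itt automorphism, then $\Gamma_\phi$ has an aspherical presentation
with $r+1$ generators and $r$ relations, where
\begin{enumerate}
\item $r\le \sA\sP$ in general, and
\item $r\le \sA\sqrt{\sP}$ if $\phi$ is irreducible or atoroidal.
\end{enumerate}
\end{theoremB}

All of these bounds are sharp up to the constant, in every large rank.

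\begin{theoremC}
Let $k\ge2$ be an integer.
\begin{enumerate}
\item For every $n>k\log(32k)$ there is a $32k$--small itt automorphism
$\phi\in\out$ with $b_1(\Gamma_\phi)\ge k$.
\item For every $n\ge k\log(110k^2)$ there is a $110k^2$--small, fully
irreducible, atoroidal $\phi\in\out$ with $b_1(\Gamma_\phi)=k$.
\end{enumerate}
\end{theoremC}

Since $M_f$ is aspherical and $\chi(M_f)=0$, we have
$b_2(\Gamma_\phi)=b_1(\Gamma_\phi)-1$. So every presentation of one of these
groups has at least $k$ generators and $k-1$ relations. The groups in (2) are
hyperbolic by \cite{Brink}. Thus the logarithmic bound of \cite{ALM} fails for
free groups, even in the closest analogue of the pseudo-Anosov case. We give its
replacement in \S\ref{Sec:lower}.

The proof extends the removal of edges along stacks in \cite{AKR}: it is enough
to keep a set of edges meeting every cycle of the transition digraph. Long
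cycles are cheap to meet. To count the short ones, we use a length balance in
the spirit of \cite{HS}, together with a filtration of $G$ whose progress is
measured by rank. This is what replaces $\lam^E$ by $\lam^n$.

\section{Background}\label{Sec:back}

\subsection{Train-track maps and dilatation}
Throughout, $G$ is a finite connected graph of rank $n\ge2$ whose vertices have
valence at least $3$, as in \cite{AKR,Hil}. It has $E\le3n-3$ edges. An
\emph{irreducible train-track map} $f\from G\to G$ is a homotopy equivalence
taking vertices to vertices, whose iterates are immersions on each edge, and
whose transition matrix is irreducible with Perron--Frobenius eigenvalue
$\lam>1$. We do not require the matrix to be primitive, although it is in our
examples.

An element $\phi\in\out$ is \emph{reducible} if it permutes the conjugacy
classes of nontrivial proper free factors $A_1,\dots,A_p$ such that
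$A_1*\dots*A_p$ is a free factor. It is \emph{fully irreducible} if no positive
power is reducible, and \emph{atoroidal} if it has no nontrivial periodic
conjugacy class. Every irreducible $\phi$ of infinite order is itt \cite{BH}.

A \emph{direction} is an oriented edge, based at its initial vertex, and $Df$
sends a direction to the first edge of its image. A path is \emph{legal} if all
its iterates are immersed. We give $G$ the Perron--Frobenius metric $\len$, and
make $f$ stretch every edge uniformly by $\lam$.

The \emph{transition digraph} $D$ has a node for each edge of $G$, and an arc
$e\to g$ for each time that $f(e)$ crosses $g$. It is strongly connected, and
$\lam\len(e)=\sum_{e\to g}\len(g)$. Iterating this identity gives, for any set
of edges $W$,
\begin{equation}\label{Eq:return}
\len(e)\ \ge\ \sum_\pi\lam^{-|\pi|}\len(\text{end of }\pi),
\end{equation}
where $\pi$ runs over the nontrivial directed paths from $e$ to $W$ with no
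interior node in $W$. By a \emph{cycle} we mean a simple directed cycle of $D$.
If distinct cycles $C,C'$ share a node, then \eqref{Eq:return} gives
\begin{equation}\label{Eq:two}
\lam^{-|C|}+\lam^{-|C'|}\le1 .
\end{equation}
Such cycles exist because $\lam>1$, so $\lam^E\ge2$.

\subsection{Reduced rank}
For a finite graph $K$, set
\[
\rho(K)=\sum_Z\max\{b_1(Z)-1,0\}=-\chi(K)+\#\{\text{tree components of }K\},
\]
where $Z$ runs over the components. This is monotone under inclusion. Let
$K^\circ$ be the union of the cores of the components of rank at least $2$.
Deleting an edge of $K^\circ$ from $K$ lowers $\rho$ by one. Therefore
\begin{equation}\label{Eq:core}
K\subset K'\text{ and }\rho(K)=\rho(K')\quad\Longrightarrow\quad
K^\circ=K'^\circ .
\end{equation}

\subsection{Mapping tori}
The complex $M_f$ consists of $G$, a vertical edge from each vertex $v$ to
$f(v)$, and a square with top $e$ and bottom $f(e)$ for each edge $e$. Let
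$K_0\subset K_1$ be subgraphs containing all vertices, with $f(K_0)\subset K_1$.
Write $Y(K_0,K_1)$ for the subcomplex made of $K_1$, the vertical edges, and the
squares of the edges of $K_0$.

\begin{proposition}\label{Prop:elim}
Suppose that $Y=Y(K_0,K_1)$ is homotopy equivalent to a (possibly disconnected)
graph. Let $W$ be a set of edges containing those of $K_1\setminus K_0$, such
that every cycle missing $W$ has all its nodes in $K_0$. Then $\Gamma_\phi$ has
an aspherical presentation with $r+1$ generators and $r\le|W|$ relations.
\end{proposition}

\begin{proof}
The edges outside $K_0\cup W$ span no cycle. List them as $e_1,e_2,\dots$ so
that $f(e_i)$ lies in $K_0\cup W\cup e_1\cup\dots\cup e_{i-1}$. Start with
$Y\cup W$, which is homotopy equivalent to a graph, and add the $e_i$ with their
squares in order. Each step is an elementary expansion. To complete $M_f$ it
remains to attach the $r$ squares of the edges in $W\setminus K_0$. So $M_f$ is
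homotopy equivalent to a graph with $r$ discs attached. The graph is connected,
and it has rank $r+1$ because $\chi(M_f)=0$.
\end{proof}

\section{Short cycles}\label{Sec:short}

In proving Theorems A and B we may take $\sP=\lam^n$. We write $\lesssim$ for an
inequality that holds up to an absolute factor. Set
\[
h=\log\lam,\qquad \eps=\tfrac1{10}\sP^{-1/4},\qquad \ell=\eps/h .
\]
Then $hE\le3\log\sP$ and $E/\ell\lesssim\sqrt\sP$. A cycle $C$ is \emph{short}
if $|C|\le\ell$, and its nodes are called \emph{short edges}. If there is a
short cycle, then $h\le1/10$.

\begin{proposition}\label{Prop:long}
There is a set $W_0$ of edges, with $|W_0|\lesssim\sqrt\sP$, that meets every
cycle which is not short.
\end{proposition}

\begin{proof}
For $\theta\in[1,2)$, let $W_\theta$ consist of the edges with length in
$[2^j\theta/\lam,2^j\theta)$ for some $j\in\mathbb Z$. Averaging over
$\log\theta$, choose $\theta$ with $|W_\theta|\le hE/\log2$. Say that an edge is
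in band $j$ if its length is in $[2^j\theta,2^{j+1}\theta)$.

If $e\notin W_\theta$ is in band $j$, then $\len f(e)<2^{j+1}\theta$. So no arc
from $e$ goes to a higher band, and at most one goes to band $j$. Hence each
cycle missing $W_\theta$ lies in one band, and these cycles are pairwise
disjoint. At most $E/\ell$ of them are not short. Add one edge from each of
those to $W_\theta$.
\end{proof}

For a short cycle $C$, let $S(C)$ be the sum of $\len(g)$ over the arcs
$e\to g$ with $e\in C$ and $g\notin C$. Let $b(C)$ be the least length of an
edge in $C$. Let $V_0$ be the total length of the edges that are not short.

\begin{lemma}\label{Lem:short}
Short cycles are pairwise disjoint, and every arc between nodes of a short cycle
belongs to that cycle. Moreover,
\begin{gather}
0<S(C)\le 2h|C|\,b(C)\le b(C)/5, \label{Eq:S}\\
\sum_{C\text{ short}}b(C)\le\tfrac54(\lam-1)V_0,\qquad
\vol(G)\le\tfrac54V_0. \label{Eq:bal}
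\end{gather}
\end{lemma}

\begin{proof}
Disjointness follows from \eqref{Eq:two}. An extra arc between nodes of $C$
would create a second short cycle meeting $C$. Since $D$ is strongly connected
and is not a cycle, some arc leaves $C$ and some arc enters it. Applying the
eigenvector identity once around $C$ gives $\lam^{|C|}b(C)\ge b(C)+S(C)$. As
$\lam^{|C|}-1\le2h|C|$, this proves \eqref{Eq:S}.

Now add up $\len(g)$ over all arcs $e\to g$ that belong to no short cycle. The
total is $\lam V_0+\sum S(C)$. One such arc ends at each edge that is not short,
and one enters each short cycle, so the total is at least $V_0+\sum b(C)$. Thus
\[
(\lam-1)V_0\ \ge\ \sum\bigl(b(C)-S(C)\bigr)\ \ge\ \tfrac45\sum b(C)\ \ge\
4\sum S(C).
\]
Finally, $(\lam-1)\sum_{e\in C}\len(e)=S(C)$, so
$(\lam-1)\vol(G)=(\lam-1)V_0+\sum S(C)$.
\end{proof}

\begin{definition}
The \emph{level} of an edge $e$ is $\lev(e)=S(C)$ if $e$ lies on a short cycle
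$C$, and $\lev(e)=\len(e)$ otherwise. Let $K(t)$ be the subgraph consisting of
all vertices and all edges of level at most $t$.
\end{definition}

We have $\lev\le\len$ by \eqref{Eq:S}. Hence $\lev(g)\le\lam\lev(e)$ for every
arc $e\to g$, that is,
\[
f(K(t))\subset K(\lam t).
\]

Let $B\subset G$ be a finite set of points. For a subgraph $K\supset B$, let
$K_B$ be $K$ with a loop attached at each point of $B$. Put
$\rho_B(t)=\rho(K(t)_B)$, and write $\rho(t)$ when $B$ is empty.

\begin{definition}
A pair $(B,s)$, with $s>0$, is \emph{progressive} if $B\subset K(s)$, if
$|B|\le2\ell$, and if $\rho_B(\lam t)>\rho_B(t)$ whenever $t\ge s$ and
$K(t)\ne G$.
\end{definition}

\begin{proposition}\label{Prop:vol}
Suppose that there is a short cycle and that $(B,s)$ is progressive. Then for
all $t\ge s$,
\[
(\lam-1)V_0\ \lesssim\ t\,\bigl(\log\sP+\sP\lam^{-\rho_B(t)}\bigr).
\]
\end{proposition}

\begin{proof}
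For $u\ge s$, let $N(u)$ be the number of edges outside $K(u)$, and let
$d(u)=n-1+|B|-\rho_B(u)$. Then $d(u)=N(u)-T$, where $T$ is the number of tree
components of $K(u)_B$. Each such tree meets at least three ends of missing
edges, so $T\le2N(u)/3$ and
\[
N(u)/3\le d(u)\le N(u).
\]
Write $d=d(t)$. Progressiveness gives $d(\lam^jt)\le\max\{d-j,0\}$. Therefore
\[
V_0\le\sum_e\lev(e)\le tE+\int_t^\infty N(u)\,du
\le tE+3t\sum_{j=0}^{d-1}(d-j)\lam^j(\lam-1).
\]
The last sum equals $\sum_{i=1}^d(\lam^i-1)\le\lam^{d+1}/(\lam-1)$. To finish,
note that $(\lam-1)E\lesssim\log\sP$ and
$\lam^{d+1}=\sP\lam^{|B|-\rho_B(t)}$, with $\lam^{|B|}\le e^{2\eps}$.
\end{proof}

\section{Finiteness}\label{Sec:finite}

\begin{proposition}\label{Prop:linear}
The number of short cycles is $\lesssim\sP$.
\end{proposition}

\begin{proof}
Suppose there are $k\ge1$ short cycles. If $e$ lies on a short cycle $C$, then
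$f^{|C|}$ maps a subinterval of $e$ affinely onto $e$. Let $p_e$ be its fixed
point. The points $p_e$, for $e\in C$, form a periodic orbit of size at most
$\ell$.

Let $s$ be least such that $K(s)$ contains a legal edge path crossing short
edges at least three times. It exists because high iterates of an edge are such
paths in $G$. Fix such a path in $K(s)$, and let $\sigma$ be its subpath from
the point $p_e$ in the first crossing to the point $p_{e'}$ in the third. Then
$\sigma$ is legal and contains a whole edge. Let $B$ be the union of the orbits
of $p_e$ and $p_{e'}$. The edges of a short cycle all have the same level, so
$B\subset K(s)$.

We claim that $(B,s)$ is progressive. Suppose that $t\ge s$ and
$\rho_B(\lam t)=\rho_B(t)$. Consider a nontrivial immersed path in $K(\lam t)$
with endpoints in $B$. Together with its reverse and the loops at its ends, it
forms an immersed circuit in a component of $K(\lam t)_B$ of rank at least $2$.
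By \eqref{Eq:core} the path lies in $K(t)$, so its image lies in $K(\lam t)$.
By induction every $f^j(\sigma)$ lies in $K(t)$. These paths cover $G$, so
$K(t)=G$, as claimed. Proposition~\ref{Prop:vol} and \eqref{Eq:bal} now give
\begin{equation}\label{Eq:vol}
h\vol(G)\lesssim s\sP .
\end{equation}

By the choice of $s$, a legal edge path crossing short edges three times
contains an edge of level, and hence of length, at least $s$. So a legal edge
path of length $L$ crosses short edges at most $2+3L/s$ times.

Let $J=\lceil(\log2)/h\rceil$. Then $\lam^J\le3$, and $J\le E$ because
$\lam^E\ge2$. By strong connectivity, each short cycle $C$ can be reached in at
most $J$ steps from at least $J$ nodes $e$. For each of these, $f^J(e)$ crosses
an edge of $C$. Counting the crossings of short edges in all the paths $f^J(e)$
gives
\[
kJ\le 2E+9\vol(G)/s .
\]
Hence $k\lesssim hE+h\vol(G)/s\lesssim\sP$, by \eqref{Eq:vol}.
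\end{proof}

Together with Proposition~\ref{Prop:long}, this gives the following.

\begin{corollary}\label{Cor:feedback}
There is a set $W$ of edges that meets every cycle and has $|W|\lesssim\sP$.
\end{corollary}

\begin{definition}\label{Def:fill}
A \emph{pattern} is a finite connected graph $Q$ with a map $g\from Q\to Q$ that
fixes the vertices and sends each edge to a nontrivial edge path, not
necessarily immersed. To form a \emph{filling}, attach a loop $t_v$ at each
vertex $v$. Then, for each edge $e$ whose image $g(e)=e_1\cdots e_q$ visits
$v_0,\dots,v_q$, attach a disc along
\[
\bar e\;t_{v_0}^{m_0}\,e_1\,t_{v_1}^{m_1}\cdots e_q\,t_{v_q}^{m_q},
\]
where the $m_i$ are arbitrary integers depending on $e$. The exponents
$(1,0,\dots,0,-1)$ give the mapping torus of $g$.
\end{definition}

\begin{proof}[Proof of Theorem A]
Let $U$ be the graph of vertical edges, and take $W$ from
Corollary~\ref{Cor:feedback}. Collapse the squares of the edges outside $W$, as
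in Proposition~\ref{Prop:elim}. Then $M_f$ is homotopy equivalent to $U\cup W$
with one disc for each $e\in W$. Each component of $U$ has rank one. Collapsing
a maximal tree in each component produces a filling of a pattern whose edge set
is $W$.

In this pattern, the letters of $g(e)$ correspond to the paths $\pi$ in
\eqref{Eq:return}. These have length at most $E$, since their interior nodes are
distinct. By strong connectivity, any two edge lengths have ratio at most
$\lam^E$. So \eqref{Eq:return} shows that $g(e)$ has at most
$\lam^{2E}\le\sP^6$ letters. Only finitely many patterns satisfy these bounds.
\end{proof}

\section{Bounded presentations}\label{Sec:pres}

Part (1) of Theorem B follows from Corollary~\ref{Cor:feedback} and
Proposition~\ref{Prop:elim}, with $K_0=K_1$ the vertex set. For the rest of this
section, $\phi$ is irreducible or atoroidal. The hypothesis enters only through
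the next lemma.

\begin{lemma}\label{Lem:noinv}
Let $K$ be a nonempty subgraph with no tree components. If $f|_K$ is homotopic
in $G$ to a map into $K$, then $K=G$.
\end{lemma}

\begin{proof}
Suppose $K\ne G$. Choose a periodic sequence of components of $K$, and let
$A_1,\dots,A_p$ be the corresponding free factors. They are proper, since $G$
has no vertex of valence one. Each $\phi(A_i)$ is a free factor of a conjugate
of $A_{i+1}$, with indices modulo $p$. The ranks must all be equal, so $\phi$
permutes the conjugacy classes of the $A_i$. Thus $\phi$ is reducible.

If $\phi$ is atoroidal, take a circuit in $K$. Its tightened iterates lie in
$K$, have unbounded length, and have boundedly many illegal turns. So they
contain arbitrarily long legal segments. By bounded cancellation
\cite{Coo,BFH}, the middle of a long enough legal segment contains an edge $e$
such that $f^j(e)$ survives the tightening for every $j$. The paths $f^j(e)$
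cover $G$, a contradiction.
\end{proof}

From now on, let $s$ be least such that $\rho(s)>0$.

\begin{lemma}\label{Lem:prog}
The pair $(\emptyset,s)$ is progressive.
\end{lemma}

\begin{proof}
Suppose that $t\ge s$ and $\rho(\lam t)=\rho(t)$. By \eqref{Eq:core},
$K(t)^\circ=K(\lam t)^\circ$; call this nonempty graph $K$. Since $f$ is
$\pi_1$--injective, it maps each component of $K$ into a component of
$K(\lam t)$ of rank at least $2$. That component deformation retracts into $K$.
By Lemma~\ref{Lem:noinv}, $K=G$.
\end{proof}

The part of $G$ below level $s$ contributes no relations, however many short
cycles it contains.

\begin{lemma}\label{Lem:low}
If $t<s$, then $Y(K(t/\lam),K(t))$ is homotopy equivalent to a graph.
\end{lemma}

\begin{proof}
This complex is a graph of spaces. Its vertex spaces are the components of
$K(t)$, its edge spaces are those of $K(t/\lam)$, and the attaching maps are the
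inclusion and $f$. Since $\rho(t)=0$, we may replace each of these spaces by a
point or by its unique circle.

An edge space that is a point contributes an arc. A circle $c$ of $K(t/\lam)$ is
also a circle of $K(t)$. It contributes the mapping cylinder of a map $c\to c'$
homotopic to $f|_c$, where $c'$ is a circle of $K(t)$. By
Lemma~\ref{Lem:noinv}, the partial map $c\mapsto c'$ has no periodic orbit.
Hence the union of the circles and cylinders deformation retracts to a disjoint
union of circles. Attaching the arcs gives a graph, up to homotopy.
\end{proof}

It remains to count the short cycles with $S(C)>s/2$. To obtain $\sqrt\sP$
without a logarithmic loss, we show that their edges contribute to the reduced
rank.

Let $\delta$ be a direction whose edge lies on a short cycle $C$. The path
$f(\delta)$ crosses the next edge of $C$ exactly once. Let $\tau(\delta)$ be
that edge, oriented as it is crossed, and let $u_\delta$ be the part of
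$f(\delta)$ that precedes it. Then $\tau$ permutes the $2|C|$ directions of $C$,
with two orbits of size $|C|$ or one of size $2|C|$, and
\[
\sum_\delta\len(u_\delta)=S(C)>0 .
\]
Call a $\tau$--orbit \emph{anchored} if all its paths $u_\delta$ are trivial. In
that case it is a periodic orbit of $Df$. The cycle $C$ has at most one anchored
orbit, and such an orbit has size $|C|$. Its base vertices form a periodic orbit
$O$, and $|O|$ divides $|C|$. We say that $C$ is \emph{anchored at $O$}.

Fix a total order on the short cycles along which $S$ is non-decreasing.

\begin{definition}
A short cycle $C$ is \emph{minor} if, for some $O$, it is the first short cycle
anchored at $O$ and $|C|=|O|$. Otherwise it is \emph{major}.
\end{definition}

\begin{lemma}\label{Lem:minor}
Among the short cycles with $S(C)>s/2$, the number of minor cycles is at most
the number of major cycles plus $2E/\ell$.
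\end{lemma}

\begin{proof}
Each edge is crossed at least three times by some iterated edge image, so there
is a legal turn at every vertex. Iterating that turn shows that each periodic
vertex has at least two periodic directions. If $C$ is minor and anchored at
$O$, its anchored orbit has just one direction at each vertex of $O$. So there
is another periodic orbit $\Omega$ of $Df$ based in $O$.

At most $2E/\ell$ orbits $\Omega$ have size greater than $\ell$. If
$|\Omega|\le\ell$, then $\Omega$ traces a closed walk in $D$ that decomposes
into short cycles. By disjointness it runs around a single short cycle $C'$, and
$\Omega$ is the anchored orbit of $C'$. Thus $C'\neq C$ is anchored at $O$ and
comes after $C$. So $C'$ is major and $S(C')\ge S(C)$. Finally, $C'$ determines
$\Omega$, which determines $O$ and hence $C$.
\end{proof}

\begin{proposition}\label{Prop:rank}
Let $t>0$, and let $x$ be the sum of $h|C|$ over the major cycles with
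$t/2<S(C)\le t$. Then $h\rho(2t)\ge x/2-3$.
\end{proposition}

\begin{proof}
Assume $x>0$. By averaging, choose $u\in[t,2t]$ so that the number $m$ of edges
with length in $(u/\lam,u]$ is at most $hE/\log2$. Let $L$ and $L^-$ consist of
all vertices together with the edges of length at most $u$ and $u/\lam$,
respectively. Then $f(L^-)\subset L\subset K(2t)$. By \eqref{Eq:S}, a short
cycle with $S(C)>t/2$ has no edge in $L$. In particular $L\ne G$.

Let $\calC$ be the set of short cycles with $S(C)\le t$. For a direction
$\delta$ of a cycle in $\calC$, the path $u_\delta$ lies in $L$. Let $Z(\delta)$
be the component of $L$ containing the base vertex of $\delta$. Call $\delta$
\emph{isolated} if none of the $Z(\tau^j\delta)$ contains an edge. The orbit of
an isolated direction is anchored.

\smallskip
\emph{Claim. The non-isolated directions are based in at most $4m\ell$
components of $L$.}

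Call a component of $L$ \emph{exposed} if it is not contained in $L^-$. If
$Z(\delta)$ is not exposed, then $f(Z(\delta))\subset Z(\tau\delta)$, because
$u_\delta\subset L$. Let $\delta$ be non-isolated. If none of the
$Z(\tau^j\delta)$ were exposed, their union would be a proper invariant subgraph
containing an edge. This contradicts the irreducibility of the transition
matrix. So there is a least $j\ge1$ such that $Z(\tau^{-j}\delta)$ is exposed,
and $j\le2\ell$.

Let $Z'$ be the component of $L^-$ containing the base of $\tau^{-j}\delta$. It
contains an endpoint of an edge of $L\setminus L^-$, so there are at most $2m$
possibilities for $Z'$. Now $Z(\tau^{1-j}\delta)$ is the component of $L$
containing $f(Z')$, and each later component, up to $Z(\delta)$, is the one
containing the image of its predecessor. Thus $(Z',j)$ determines $Z(\delta)$.
This proves the claim.

\smallskip
Let $H$ be the set of edges of cycles in $\calC$ that are not in $L$. Then
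$H\subset K(2t)$. Let $I$ be the set of base vertices of isolated directions. By
the claim, $H$ meets at most $|I|+4m\ell$ components of $L$. The union of $H$
with these components has Euler characteristic at most $|I|+4m\ell-|H|$. Hence
\[
\rho(2t)\ge|H|-|I|-4m\ell .
\]

The set $I$ is a union of periodic orbits $O$. For each of them, let $C_O$ be
the first short cycle anchored at $O$. It belongs to $\calC$. Its edges all lie
in $H$, because no edge of $L$ meets $O$. Distinct orbits give distinct cycles.
We have $|O|\le|C_O|$ always, and $|O|\le|C_O|/2$ if $C_O$ is major. Every cycle
counted by $x$ has all its edges in $H$, so $h(|H|-|I|)\ge x/2$. Finally,
\[
4m\ell h=4m\eps\le\frac{12\log\sP}{10\,\sP^{1/4}\log2}<3.\qedhere
\]
\end{proof}

\begin{proposition}\label{Prop:sqrt}
The number of short cycles with $S(C)>s/2$ is $\lesssim\sqrt\sP$.
\end{proposition}

\begin{proof}
By Lemma~\ref{Lem:minor}, it suffices to count the major ones. For $i\ge0$, put
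$t=2^is$, and let $k_i$ be the number of major cycles with $t/2<S(C)\le t$.
Suppose $k_i>0$, and let $x$ be as in Proposition~\ref{Prop:rank}.

We first check that
\begin{equation}\label{Eq:i}
\lam^{\rho(2t)}\ge2^{i-1}.
\end{equation}
This is clear for $i=0$. For $i\ge1$, let $j$ be largest with
$\lam^js\le t/2$. Since $K(t/2)\ne G$, Lemma~\ref{Lem:prog} gives
$\rho(\lam^js)\ge j+1$. As $\lam^{j+1}>2^{i-1}$, this proves \eqref{Eq:i}. In
particular $i\le1+\log_2\sP$.

Taking the geometric mean of \eqref{Eq:i} and the estimate in
Proposition~\ref{Prop:rank} gives
$\lam^{-\rho(2t)}\lesssim2^{-i/2}e^{-x/4}$. On the other hand, summing over the
$k_i$ cycles and using \eqref{Eq:S} and Cauchy--Schwarz gives
\[
\sum b(C)\ \ge\ \frac t4\sum\frac1{h|C|}\ \ge\ \frac{t\,k_i^2}{4x}.
\]
Combine this with \eqref{Eq:bal} and with Proposition~\ref{Prop:vol} at level
$2t$. Since $x\le hE\le3\log\sP$, we get
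\[
k_i^2\ \lesssim\ x\log\sP+2^{-i/2}\sP\,xe^{-x/4}\ \lesssim\
(\log\sP)^2+2^{-i/2}\sP .
\]
Therefore $\sum_ik_i\lesssim(2+\log_2\sP)\log\sP+\sqrt\sP\lesssim\sqrt\sP$.
\end{proof}

\begin{proof}[Proof of Theorem B(2)]
By averaging, choose $t\in[s/2,s)$ so that at most $hE/\log2$ edges have level
in $(t/\lam,t]$. Put $K_0=K(t/\lam)$ and $K_1=K(t)$. Let $W$ consist of the
edges of $K_1\setminus K_0$, the set $W_0$ of Proposition~\ref{Prop:long}, and
one edge from each short cycle with $S(C)>t$. By Proposition~\ref{Prop:sqrt},
$|W|\lesssim\sqrt\sP$.

A cycle missing $W$ is short and has $S(C)\le t$. It therefore lies in $K_1$,
and so in $K_0$. Now apply Lemma~\ref{Lem:low} and
Proposition~\ref{Prop:elim}.
\end{proof}

\section{Examples}\label{Sec:examples}

We now prove Theorem C. Both families add $k$ cycles of equal size to a long
shift, like the one in the rose example of \cite{AKR}. We use three standard
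facts.
\begin{itemize}
\item A map sending positively oriented edges to positive paths has immersed
iterates on edges, and it is a homotopy equivalence if it is onto on $\pi_1$.
\item If some metric satisfies $\len f(e)\le\mu\len(e)$ for all $e$, then
$\lam\le\mu$.
\item $b_1(\Gamma_\phi)=1+\dim\ker(f_*-1)=1+\dim\operatorname{coker}(f_*-1)$,
where $f_*$ acts on $H_1(G;\QQ)$.
\end{itemize}
In each example we fix $\mu>1$ with $k\log\mu\le1$, and set
$p=\lceil1/(k\log\mu)\rceil$. Then
\begin{equation}\label{Eq:p}
\mu\le e^{1/2},\qquad \mu^{kp}\le e^2,\qquad \frac1{\mu^p-1}\le k .
\end{equation}

\begin{example}[Theorem C(1)]
Let $\mu=(32k)^{1/n}$ and $N=n-kp$. The hypothesis on $n$ gives $p\ge2$. Also
$kp\le2n/\log64<n/2$, so $N>kp$.

The graph $G$ has vertices $v_0,\dots,v_{N-1}$ and $*$. We set $v_j=*$ for
$j\ge N$. Its edges are
\[
r_j\from v_j\to v_{j+p},\quad y_j\from v_j\to *\quad(0\le j<N),\qquad
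a_{i,j}\from *\to v_j\quad(1\le i\le k,\ 0\le j<p).
\]
It has rank $n$, and every valence is at least $3$. Let $f$ increase the index
$j$ by one, except that
\begin{gather*}
f(a_{i,p-1})=a_{i,0}\,r_0,\qquad f(r_{N-1})=a_{1,1}\,y_1,\\
f(y_{N-1})=(a_{1,1}y_1)(a_{2,1}y_1)\cdots(a_{k,1}y_1)(a_{1,0}y_0).
\end{gather*}
The transition digraph is strongly connected and has cycles of lengths $N$ and
$N-1$, so the matrix is primitive.

\emph{The map is a homotopy equivalence.} The edges $r_j$ form a maximal tree.
Let $R_j$ be the path in this tree from $v_j$ to $*$. The loops
$A_{i,j}=a_{i,j}R_j$ and $Y_j=\bar R_jy_j$ form a basis of $\pi_1(G,*)$. Put
$R=A_{1,1}Y_1$. Let $\eta_j=1$ if $j\equiv N-1\pmod p$, and $\eta_j=0$
otherwise. Then $f(R_j)\simeq R_{j+1}R^{\eta_j}$. Reading the second index of
$A$ modulo $p$, we get
\[
f_*(A_{i,j})=A_{i,j+1}R^{\eta_j},\qquad
f_*(Y_j)=R^{-\eta_j}Y_{j+1}\quad(j<N-1).
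\]
The image of $f_*$ contains $R=f_*(A_{1,0}Y_0)$. Hence it contains every basis
element other than $Y_0$. It contains $Y_0$ as well, because $Y_0$ occurs
exactly once in $f_*(Y_{N-1})$.

\emph{Dilatation.} Give $r_j$, $y_j$ and $a_{i,j}$ the lengths $\mu^j$,
$k\mu^j$ and $\mu^j/(\mu^p-1)$. Every edge other than $r_{N-1}$ and $y_{N-1}$
is stretched by exactly $\mu$. By \eqref{Eq:p}, $\mu^N\ge32e^{-2}k>4.3k$, and
\[
\len f(r_{N-1})\le2k\mu\le\mu^N,\qquad
\len f(y_{N-1})\le2k(k\mu+1)\le4.3k^2\le k\mu^N .
\]
Thus $\lam^n\le32k$.

\emph{Homology.} For $2\le i\le k$, the $1$--cycles $\sum_j(a_{i,j}-a_{1,j})$
are independent and fixed by $f_*$. So $b_1(\Gamma_\phi)\ge k$.
\end{example}

\begin{example}[Theorem C(2)]
Let $\mu=(110k^2)^{1/n}$, $q=kp$ and $m=n-q$. Then $q\le2n/\log440<n/3$ and
$n>12$, so $q\le m-3$. Let $G$ be the rose with petals $x_0,\dots,x_{m-1}$ and
$a_1,\dots,a_q$. Write $c_i=a_{(i-1)p+1}$ for $1\le i\le k$, and define
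\begin{align*}
f(x_j)&=x_{j+1}\quad(j<m-1), &
f(x_{m-1})&=x_0\,(c_1x_0)(c_2x_0)\cdots(c_kx_0)\,x_1,\\
f(a_j)&=a_{j+1}\quad(p\nmid j), &
f(a_{ip})&=c_i\,x_0\,x_{ip+1}.
\end{align*}
The image of $f_*$ contains $x_1,\dots,x_{m-1}$ and the $a_j$ other than the
$c_i$. So it contains each $c_ix_0$, then $x_0$, and then each $c_i$. Thus $f$
is a homotopy equivalence. Its digraph is strongly connected and has cycles of
lengths $m$ and $m-1$, so the matrix is primitive.

\emph{Dilatation.} Give $x_j$ length $\mu^j$. For $0\le j<p$, give
$a_{(i-1)p+1+j}$ length $\beta_i\mu^j$, where
\[
\beta_i=\frac{1+\mu^{ip+1}}{\mu^p-1}\le(1+e^{5/2})k<13.2k .
\]
Every edge but $x_{m-1}$ is stretched by exactly $\mu$, and
\[
\len f(x_{m-1})\le k+1+\mu+13.2k^2\le14.4k^2\le110e^{-2}k^2\le\mu^m .
\]
Thus $\lam^n\le110k^2$.

\emph{Homology.} In the rational cokernel of $f_*-1$, all the $x_j$ are equal to
one class $x$, and each $a_j$ equals the $c_i$ of its block. The remaining
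relations are $2x=0$ and $(k+1)x+\sum c_i=0$. The cokernel has dimension $k-1$,
so $b_1(\Gamma_\phi)=k$.

\emph{Illegal turns.} The initial directions of the petals are permuted by $Df$.
Label the terminal directions of $x_j$ and $a_j$ by $j$ modulo $m-1$. The map
$Df$ adds one to the label, and eventually carries each terminal direction to
that of one of $x_1,\dots,x_{m-1}$. These have distinct labels. So the illegal
turns are the pairs of terminal directions
\[
\{a_j,x_j\}\quad(1\le j\le q)\qquad\text{and}\qquad\{x_0,x_{m-1}\}.
\]

\emph{There are no periodic Nielsen paths.} An indivisible one would have the
form $\alpha\bar\beta$, where $\alpha$ and $\beta$ are legal, meet at an illegal
turn, and are initial segments of their own images under some iterate
\cite[Lemma 3.4]{BH}. Each of $\alpha,\beta$ is then a subpath of an iterated
edge image, so it is positive or negative. The list of illegal turns shows that
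both are positive. Every tightened iterate of $\alpha\bar\beta$ must again
contain an illegal turn.

Extend $\alpha$ and $\beta$ to left-infinite positive words. The successive
turns are found by repeatedly applying $f$ and deleting the common suffix. We
show that this always produces a legal turn. Note that no edge image ends in
$x_0$.

The turn $\{a_j,x_j\}$ becomes $\{a_{j+1},x_{j+1}\}$ until $j=ip$. At the next
step one word ends in $c_ix_0x_{j+1}$, and the other ends in $zx_{j+1}$ with
$z\ne x_0$. The new turn $\{x_0,z\}$ is either legal or equal to
$\{x_0,x_{m-1}\}$.

At the turn $\{x_0,x_{m-1}\}$, let $z$ be the letter preceding $x_0$. The images
of the two words end in $f(z)x_1$ and $c_kx_0x_1$. The new turn is legal unless
$f(z)$ ends in $x_{m-1}$. Since $q\le m-3$, this happens only for $z=x_{m-2}$.
In that case the turn is again $\{x_0,x_{m-1}\}$, but $x_0$ is now preceded by
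$c_k$, so the following turn is legal.

Hence $f$ has no periodic Nielsen paths. A periodic conjugacy class would be
represented by a concatenation of such paths \cite{BH}, so $\phi$ is atoroidal.

\emph{Full irreducibility.} Pfaff's criterion \cite[Proposition 4.1]{Pf} states
that a train-track map with primitive transition matrix, no periodic Nielsen
paths and connected local Whitehead graphs represents a fully irreducible
automorphism. Here the Whitehead graph joins the terminal direction of $z$ to
the initial direction of $z'$ whenever $zz'$ occurs in an iterated edge image.

The word $x_0x_1$ occurs. Since $m$ and $m-1$ are coprime, the iterates of this
turn join the terminal direction of every $x_j$ with $j\ge1$ to the initial
direction of every $x_{j'}$. So all directions of the $x_j$ lie in one
component. The words $x_0c_i$ and $c_ix_0$ and their first $p-1$ iterates join
both directions of every $a_j$ to that component. Thus $\phi$ is fully
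irreducible.
\end{example}

\section{A lower bound for dilatation}\label{Sec:lower}

On a closed surface of genus $g$, the least value of $\log\lam$ among
pseudo-Anosov maps whose mapping torus has $b_1\ge k$ is comparable to $k/g$,
for $1\le k\le 2g+1$ \cite{ALM}. For free groups of large rank the dependence on
$k$ is logarithmic, and our results identify the leading coefficient.

\begin{corollary}
Let $k\ge2$ and $n\ge k\log(110k^2)$. Among the elements $\phi\in\out$ with
$b_1(\Gamma_\phi)\ge k$, the infimum of $\log\lam$ is
\[
\frac{\log k+O(1)}{n}\ \text{ over itt automorphisms},\qquad
\frac{2\log k+O(1)}{n}\ \text{ over fully irreducible ones}.
\]
The error terms are bounded by an absolute constant.
\end{corollary}

\begin{proof}
The upper bounds are Theorem C. For the lower bounds, apply Theorem B with
$\sP=\lam^n$. Since $k\le r+1$, it gives $k\le(\sA+1)\lam^n$ in the first case
and $k\le(\sA+1)\lam^{n/2}$ in the second.
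\end{proof}

\end{document}
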